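\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\bA}{\mathbf{A}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}

\title{A Short Proof of Bounds on the Number of Antichains in Products of Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\alpha([t]^n)$ count the antichains of the poset $[t]^n$, whose largest level has size $N(t,n)$. Park, Sarantis and Tetali proved that $\log\alpha([t]^n)\le(1+O((t\log^3n/n)^{1/2}))N(t,n)$ when $t<n/(100\log n)$. We give a one-page proof of the stronger bound
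\[\log\alpha([t]^n)\le\Bigl(1+\frac{5t\log n}{n}\Bigr)N(t,n)\]
in the same range. It consists of summing one local entropy inequality along the chains of a chain partition.

The same inequality gives $\log\alpha([3]^n)\le(1+6/n)N(3,n)$, which implies their other main result.
\end{abstract}

\maketitle

\section{Introduction}

For a finite poset $P$, let $\alpha(P)$ be the number of its \textit{antichains}, the subsets containing no two comparable elements. We consider $[t]^n=\{0,1,\dots,t-1\}^n$, ordered coordinatewise. A \textit{level} of $[t]^n$ consists of the points with a given coordinate sum, and $N(t,n)$ is the maximum size of a level. All subsets of a level are antichains, so $\log\alpha([t]^n)\ge N(t,n)$. (Logarithms are to base 2.)

The case $t=2$ is Dedekind's problem. Kleitman \cite{Kleitman} showed that the lower bound is then asymptotically correct, and Kleitman and Markowsky \cite{KM} reduced the relative error to $O(\log n/n)$. Entropy was brought to the problem, in two different ways, by Pippenger \cite{Pippenger} and Kahn \cite{Kahn02}. Upper bounds for general $t$ were given by Carroll, Cooper and Tetali \cite{CCT}, Tsai \cite{Tsai}, and Pohoata and Zakharov \cite{PZ}. This note concerns the following two theorems of Park, Sarantis and Tetali.

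\begin{theorem}[\cite{PST}]\label{thm:PST}
For some absolute constant $C$, and all integers $n\ge2$ and $1\le t<n/(100\log n)$,
\[\log\alpha([t]^n)\le\left(1+C\Bigl(\frac{t\log^3n}{n}\Bigr)^{1/2}\right)N(t,n).\]
\end{theorem}

\begin{theorem}[\cite{PST}]\label{thm:PST3}
For all $n\ge1$, we have $\log\alpha([3]^n)\le(1+(4\log3)/n)N(3,n)$.
\end{theorem}

\noindent Their proof of the first theorem develops Pippenger's method. It exposes a monotone function on a random sample of chains, and then analyzes the points that the sample leaves undecided. The second theorem has a separate proof, through a weighted extension of Kahn's inequality.

Both results have since been sharpened by much longer container arguments. Falgas-Ravry, R\"aty and Tomon \cite{FRT} obtained the relative error $O(\log^3n/n)$ for all $t,n\ge2$, and Jenssen, Park and Sarantis \cite{JPS} found the asymptotics of $\alpha([3]^n)$ itself.

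\subsection{Our results}
We derive both theorems, with smaller error terms, from one elementary inequality (Lemma~\ref{lem:local}).

\begin{theorem}\label{thm:main}
For all integers $t\ge1$ and $n\ge2$,
\begin{equation}\label{eq:main}
\log\alpha([t]^n)\le\left(1+\frac{2t\log(tn)}{n}+t^2ne^{-n/(8t)}\right)N(t,n).
\end{equation}
In particular, if $t<n/(100\log n)$, then
\begin{equation}\label{eq:main2}
\log\alpha([t]^n)\le\left(1+\frac{5t\log n}{n}\right)N(t,n).
\end{equation}
\end{theorem}

\noindent Since $5\epsilon\le\epsilon^{1/2}$ for $\epsilon=(t\log n)/n<1/100$, this gives Theorem~\ref{thm:PST} with $C=1$. For $t=2$ it is the Kleitman--Markowsky bound. The bound of \cite{FRT} remains stronger when $t\gg\log^2n$.

\begin{theorem}\label{thm:three}
For all $n\ge1$,
\[\log\alpha([3]^n)\le\left(1+\frac6n\right)N(3,n).\]
\end{theorem}

\noindent As $6<4\log3$, this gives Theorem~\ref{thm:PST3}.

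The idea is as follows. Reveal a random antichain from the bottom up, and call a point \textit{blocked} if it lies strictly above a member of the antichain. On any chain, only the last unblocked point can be a member. So a chain costs one bit if, on reaching a point, we are told whether the next point $y$ of the chain is blocked. This hint serves all the points just below $y$ at once, so each pays only a small share of its entropy. Moreover, the hints along a whole chain have only logarithmic entropy.

Several ingredients come from earlier work. Conditioning on whether a neighborhood is occupied, and sharing the cost among its vertices, is Kahn's idea \cite{Kahn01,Kahn02}. The use of a chain partition with coordinate symmetry, after setting aside the ``low'' points, follows \cite{Pippenger,CCT,PST}. Averaging the chain rule over orderings is due to Radhakrishnan \cite{Rad}. For $t=3$, the comparison of degrees and the cut at the middle level are from \cite{PST}. What we add is a form of Kahn's step that telescopes along chains. It replaces the sampling and case analysis in the proof of Theorem~\ref{thm:PST}, and the weighted partition functions in the proof of Theorem~\ref{thm:PST3}.

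\subsection{Connection to a Ramsey-type problem}
Let $M_3(n,t)$ be the least $M$ such that every $n$-coloring of the triples from $\{1,\dots,M\}$ admits $j_1<\dots<j_{t+2}$ with all $t$ triples $\{j_i,j_{i+1},j_{i+2}\}$ of the same color. Moshkovitz and Shapira \cite{MS} proved that $M_3(n,t)=\alpha([t]^n)+1$ for $t,n\ge2$, and asked whether $\log M_3(n,t)=(1+o(1))N(t,n)$ as $n\to\infty$. This was shown for $t\ll n/\log^3n$ in \cite{PST}, and for all $t$ in \cite{FRT}. Theorem~\ref{thm:main} gives a short proof for $t\ll n/\log n$.

\medskip

\noindent\textit{Organization.} After recalling what we need about entropy in Section~\ref{sec:entropy}, we prove the local inequality and Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Theorem~\ref{thm:three} in Section~\ref{sec:three}.

\section{Entropy Basics}\label{sec:entropy}

Random variables are written in bold and take finitely many values. The \textit{entropy} of $\bX$ is $H(\bX)=-\sum_x\pr(\bX=x)\log\pr(\bX=x)$, and $H(\bX|\bY)=\sum_y\pr(\bY=y)H(\bX|\bY=y)$. We use three standard properties (see \cite[Chapter 2]{CT}), the second of which is the \textit{chain rule}:
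\begin{gather}
H(\bX)\le\log|\mathrm{range}(\bX)|,\quad\text{with equality for uniform $\bX$;}\label{eq:range}\\
H(\bX_1,\dots,\bX_r|\bY)=\textstyle\sum_{j=1}^rH(\bX_j|\bY,\bX_1,\dots,\bX_{j-1});\label{eq:chain}\\
H(\bX|\bY)\le H(\bX|\bZ)\quad\text{whenever $\bY$ determines $\bZ$.}\label{eq:drop}
\end{gather}

\begin{fact}\label{fact:bit}
If $\bX\le\bY$ are $\{0,1\}$-valued, then $H(\bX|\bY)\le\E\bY$.
\end{fact}

\begin{proof}
The variable $\bX$ is constant when $\bY=0$, and has entropy at most 1 when $\bY=1$.
\end{proof}

\begin{fact}\label{fact:mono}
If $\bX_1\le\dots\le\bX_r$ are $\{0,1\}$-valued, then $\sum_{j=1}^{r-1}H(\bX_{j+1}|\bX_j)\le\log(r+1)$.
\end{fact}

\begin{proof}
If $\bX_j=0$ then all earlier terms are $0$, and if $\bX_j=1$ then $\bX_{j+1}=1$. Hence $H(\bX_{j+1}|\bX_j)=H(\bX_{j+1}|\bX_1,\dots,\bX_j)$. By \eqref{eq:chain} the sum is at most the entropy of $(\bX_1,\dots,\bX_r)$, which takes at most $r+1$ values.
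\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Put $N=N(t,n)$. Let $L_k$ be the level with coordinate sum $k$, and write $L_{<k}$ and $L_{>k}$ for the unions of the levels below and above it. We say that $y$ \textit{covers} $x$, and write $x\lessdot y$, if $y$ arises from $x$ by adding 1 to one coordinate. Let $d_l(y)$ count the coordinates of $y$ with value $l$. We need the classical symmetric chain decomposition, whose construction is recalled in the appendix.

\begin{proposition}[de Bruijn, van Ebbenhorst Tengbergen and Kruyswijk \cite{BTK}]\label{prop:scd}
The poset $[t]^n$ is a disjoint union of $N$ chains, each of the form $x_1\lessdot\dots\lessdot x_r$.
\end{proposition}

Let $\bA$ be a uniformly random antichain of $[t]^n$. Let $\ba_x$ be the indicator that $x\in\bA$, let $\bb_x$ be the indicator that some point of $\bA$ is strictly below $x$, and set $p_x=\E\bb_x$. Because $\bA$ is an antichain,
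\begin{equation}\label{eq:ab}
\ba_x+\bb_x\le1,\qquad\text{and}\qquad\ba_x+\bb_x\le\bb_y\quad\text{whenever }x<y.
\end{equation}
Consider the orderings of $[t]^n$ that list $L_0$ first, then $L_1$, and so on. Define $h_x$ as the average, over these orderings, of
\[H(\ba_x\,|\,\ba_w:w\text{ is listed before }x).\]
Both $h_x$ and $p_x$ are unchanged when the coordinates of $x$ are permuted. By \eqref{eq:range} and \eqref{eq:chain},
\[\log\alpha([t]^n)=H(\bA)=\sum_xh_x.\]
The levels below $x$ determine $\bb_x$, so \eqref{eq:drop}, \eqref{eq:ab} and Fact~\ref{fact:bit} give
\begin{equation}\label{eq:top}
h_x\le H(\ba_x|1-\bb_x)\le1-p_x.
\end{equation}

\begin{lemma}\label{lem:local}
If $T$ is a set of points covered by $y$, and $z\in T$, then
\[\sum_{x\in T}h_x\le H(\bb_y|\bb_z)+\sum_{x\in T}(p_y-p_x).\]
\end{lemma}

\begin{proof}
Say $T\subseteq L_k$, and let $\bW=\bA\cap L_{<k}$. In every ordering, the conditioning in the definition of $h_x$ includes $\bW$ and the variables $\ba_w$ for the earlier points $w$ of $T$. So by \eqref{eq:chain} and \eqref{eq:drop},
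\[\sum_{x\in T}h_x\le H\bigl((\ba_x)_{x\in T}\,|\,\bW\bigr)\le H(\bb_y|\bW)+\sum_{x\in T}H(\ba_x|\bb_y,\bW).\]
Now $\bW$ determines $\bb_x$ for each $x\in T$. Thus $H(\bb_y|\bW)\le H(\bb_y|\bb_z)$ and, by \eqref{eq:ab} and Fact~\ref{fact:bit}, $H(\ba_x|\bb_y,\bW)\le H(\ba_x|\bb_y-\bb_x)\le p_y-p_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call $y$ \textit{low} if $d_l(y)<n/(2t)$ for some $l$. For a uniformly random point, $d_l$ is binomial with mean $\mu=n/t$, so by the Chernoff bound it is less than $\mu/2$ with probability at most $e^{-\mu/8}$. There are at most $tn$ levels, so $t^n\le tnN$. Hence the number of low points is at most
\begin{equation}\label{eq:low}
t\cdot t^ne^{-n/(8t)}\le t^2ne^{-n/(8t)}N.
\end{equation}

Let $x\lessdot y$, and let $l$ be the value of $y$ in the coordinate where they differ. Let $T$ consist of the $d_l(y)$ points obtained from $y$ by lowering one coordinate from $l$ to $l-1$. Each of them is a permutation of $x$, so it has the same values of $h$ and $p$ as $x$. Lemma~\ref{lem:local} with $z=x$ therefore gives
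\[h_x\le p_y-p_x+\frac{H(\bb_y|\bb_x)}{d_l(y)}\le p_y-p_x+\frac{2t}{n}H(\bb_y|\bb_x)+1_{\{y\text{ is low}\}}.\]

Take a chain $C=\{x_1\lessdot\dots\lessdot x_r\}$ from Proposition~\ref{prop:scd}. Add up this inequality over its consecutive pairs, and use \eqref{eq:top} for $x_r$. The terms in $p$ telescope to $1-p_{x_1}\le1$. By Fact~\ref{fact:mono}, the conditional entropies sum to at most $\log(r+1)$, and $r+1\le(t-1)n+2\le tn$. So
\[\sum_{x\in C}h_x\le1+\frac{2t\log(tn)}{n}+|\{y\in C:y\text{ is low}\}|.\]
Summing over the $N$ chains and applying \eqref{eq:low} proves \eqref{eq:main}. If $t<n/(100\log n)$, then $\log(tn)\le2\log n$ and $t^2ne^{-n/(8t)}\le n^3\cdot n^{-12}\le(t\log n)/n$, which gives \eqref{eq:main2}.
\end{proof}

\section{Proof of Theorem \ref{thm:three}}\label{sec:three}

We keep the notation of Section~\ref{sec:main}, with $t=3$. Instead of following one chain partition, we now divide the cost of a point equally among the points covering it.

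The number of points covering $x$ is $u(x)=n-d_2(x)$. A point $y\in L_k$ covers $n-d_0(y)$ points, and satisfies $d_0(y)-d_2(y)=n-k$ and $d_2(y)\le k/2$. So for $k\le n$,
\begin{equation}\label{eq:deg}
|\{x:x\lessdot y\}|=u(y)-(n-k),\qquad\text{and}\qquad u(x)\ge u(y)\ge n/2\quad\text{for all }x\lessdot y.
\end{equation}
Let $S=\sum_{y\in L_n}p_y$ be the expected number of blocked points in the middle level.

\begin{lemma}\label{lem:half}
We have $H(\bA\cap L_{<n})\le S+\frac2n(N+S)$.
\end{lemma}

\begin{proof}
For $x\in L_0\cup\dots\cup L_n$, put $\phi_x=p_x+H(\bb_x)/u(x)$. Fix $y\in L_k$ with $1\le k\le n$. Let $T$ be the set of all points covered by $y$, and choose $z\in T$ to maximize $H(\bb_z)$. Then $\sum_{x\in T}H(\bb_x)/u(x)\le H(\bb_z)$ by \eqref{eq:deg}. Also, by the chain rule and Fact~\ref{fact:bit},
\[H(\bb_y|\bb_z)+H(\bb_z)=H(\bb_y)+H(\bb_z|\bb_y)\le H(\bb_y)+p_y.\]
Lemma~\ref{lem:local} now yields $\sum_{x\in T}(h_x+\phi_x)\le(|T|+1)p_y+H(\bb_y)$. The summands are nonnegative, so \eqref{eq:deg} gives
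\[\sum_{x\lessdot y}\frac{h_x+\phi_x}{u(x)}\le\frac{(|T|+1)p_y+H(\bb_y)}{u(y)}=\phi_y+\frac{(k+1-n)p_y}{u(y)}.\]
The last term is nonpositive unless $k=n$. Sum over all $y\in L_1\cup\dots\cup L_n$. Each $x\in L_{<n}$ appears $u(x)$ times on the left, so the terms $\phi$ from $L_1,\dots,L_{n-1}$ cancel. Dropping the nonnegative term $\phi$ from $L_0$, we obtain
\[H(\bA\cap L_{<n})=\sum_{x\in L_{<n}}h_x\le\sum_{y\in L_n}\left(p_y+\frac{H(\bb_y)+p_y}{u(y)}\right)\le S+\frac2n(N+S).\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
The reflection $x\mapsto(2,\dots,2)-x$ reverses the order, maps $L_n$ to itself, and preserves the distribution of $\bA$. So $H(\bA\cap L_{>n})=H(\bA\cap L_{<n})$, and the expected number of points of $L_n$ strictly below a point of $\bA$ is also $S$.

No point lies strictly between two points of $\bA$. Hence the expected number of points of $L_n$ comparable to no point of $\bA\setminus L_n$ is $|L_n|-2S\le N-2S$. In particular, $S\le N/2$. Only these points of $L_n$ can belong to $\bA$, so \eqref{eq:range} gives $H(\bA\cap L_n\,|\,\bA\setminus L_n)\le N-2S$. By Lemma~\ref{lem:half},
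\[\log\alpha([3]^n)=H(\bA)\le2\Bigl(S+\frac2n(N+S)\Bigr)+N-2S\le\Bigl(1+\frac6n\Bigr)N.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BTK} N.~G. de Bruijn, C.~van Ebbenhorst Tengbergen, and D.~Kruyswijk. On the set of divisors of a number. \textit{Nieuw Arch. Wiskunde (2)}, 23:191--193, 1951.

\bibitem{CCT} T.~Carroll, J.~Cooper, and P.~Tetali. Counting antichains and linear extensions in generalizations of the Boolean lattice. Preprint, 2009.

\bibitem{CT} T.~M. Cover and J.~A. Thomas. \textit{Elements of Information Theory}. Wiley, second edition, 2006.

\bibitem{FRT} V.~Falgas-Ravry, E.~R\"aty, and I.~Tomon. Dedekind's problem in the hypergrid. arXiv:2310.12946, 2023.

\bibitem{JPS} M.~Jenssen, J.~Park, and M.~Sarantis. On the number of antichains in $\{0,1,2\}^n$. arXiv:2601.07650, 2026.

\bibitem{Kahn01} J.~Kahn. An entropy approach to the hard-core model on bipartite graphs. \textit{Combin. Probab. Comput.}, 10:219--237, 2001.

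\bibitem{Kahn02} J.~Kahn. Entropy, independent sets and antichains: a new approach to Dedekind's problem. \textit{Proc. Amer. Math. Soc.}, 130:371--378, 2002.

\bibitem{Kleitman} D.~Kleitman. On Dedekind's problem: the number of monotone Boolean functions. \textit{Proc. Amer. Math. Soc.}, 21:677--682, 1969.

\bibitem{KM} D.~Kleitman and G.~Markowsky. On Dedekind's problem: the number of isotone Boolean functions. II. \textit{Trans. Amer. Math. Soc.}, 213:373--390, 1975.

\bibitem{MS} G.~Moshkovitz and A.~Shapira. Ramsey theory, integer partitions and a new proof of the Erd\H{o}s--Szekeres theorem. \textit{Adv. Math.}, 262:1107--1129, 2014.

\bibitem{PST} J.~Park, M.~Sarantis, and P.~Tetali. Note on the number of antichains in generalizations of the Boolean lattice. \textit{Combinatorial Theory}, 5(1), \#7, 2025. arXiv:2305.16520.

\bibitem{Pippenger} N.~Pippenger. Entropy and enumeration of Boolean functions. \textit{IEEE Trans. Inform. Theory}, 45:2096--2100, 1999.

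\bibitem{PZ} C.~Pohoata and D.~Zakharov. On the number of high-dimensional partitions. \textit{Proc. Lond. Math. Soc.}, 128, 2024.

\bibitem{Rad} J.~Radhakrishnan. An entropy proof of Bregman's theorem. \textit{J. Combin. Theory Ser. A}, 77:161--164, 1997.

\bibitem{Tsai} S.-F. Tsai. A simple upper bound on the number of antichains in $[t]^n$. \textit{Order}, 36:507--510, 2019.

\end{thebibliography}

\appendix

\section{Proof of Proposition \ref{prop:scd}}

This is the construction of \cite{BTK}. Call a chain $x_1\lessdot\dots\lessdot x_r$ in $[t]^n$ \textit{symmetric} if the coordinate sums of $x_1$ and $x_r$ add up to $(t-1)n$. We partition $[t]^n$ into symmetric chains by induction on $n$, the case $n=1$ being trivial. For each chain $C=\{x_1\lessdot\dots\lessdot x_r\}$ in the partition of $[t]^{n-1}$, split $C\times[t]$ into the symmetric chains
\[(x_1,j)\lessdot\dots\lessdot(x_{r-j},j)\lessdot\dots\lessdot(x_{r-j},t-1),\qquad0\le j<\min\{r,t\}.\]
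The point $(x_i,l)$ lies on exactly one of these, namely the one with $j=\min\{l,r-i\}$.

A symmetric chain meets every level at most once, and meets $L_{\lfloor(t-1)n/2\rfloor}$ exactly once. So this level is a largest one, and the partition has $N(t,n)$ chains. \qed

\end{document}
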